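\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fuk}{\mathcal{F}}
\newcommand{\OC}{\mathcal{OC}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\Nef}{\mathsf{N}}
\newcommand{\grmf}{\mathsf{GrMF}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
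\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Generalized Greene--Plesser mirrors]{A direct proof of homological mirror symmetry for generalized Greene--Plesser mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sheridan and Smith's homological mirror symmetry theorem for generalized Greene--Plesser mirrors, under the same hypotheses and from the same Floer-theoretic input. Instead of comparing two deformations of an $A_\infty$ category, we solve one Maurer--Cartan equation in the Floer complex of an immersed Lagrangian. The solution produces the mirror polynomial, and the localized mirror functor of Cho--Hong--Lau then produces the equivalence. The proof needs no formality theorem, no computation of Hochschild cohomology, no versality theorem and no anti-holomorphic involution.
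\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toric mirror constructions}

Greene and Plesser obtained mirror pairs from Fermat hypersurfaces in weighted projective spaces by taking finite quotients \cite{GP90}. Their examples were absorbed into Batyrev's duality of reflexive polytopes \cite{Bat94}, and then into Batyrev and Borisov's duality of reflexive Gorenstein cones \cite{BB97}, where the mirror of a Calabi--Yau complete intersection may be a Landau--Ginzburg model.

Homological mirror symmetry was established for the quartic surface by Seidel \cite{Sei15}, and for Calabi--Yau hypersurfaces in projective space by Sheridan \cite{She15}. Sheridan and Smith extended these results to a class of Batyrev--Borisov pairs which they named generalized Greene--Plesser mirrors \cite{SS21}. Ganatra, Hanlon, Hicks, Pomerleano and Sheridan later reworked the hypersurface case over the integers \cite{GHHPS23}, and went on to treat many Batyrev pairs \cite{GHHPS24}.

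All of these proofs follow one plan. One matches two categories at the large volume limit, studies the Hochschild cohomology there, and uses a versality theorem to match their deformations. In this paper we reprove the main theorems of \cite{SS21} by constructing the mirror polynomial and the mirror functor directly from the Fukaya category. The mirror pairs are recalled in \S\S\ref{subsec:toric}--\ref{subsec:B}, the theorems are stated in \S\ref{subsec:main}, and \S\ref{subsec:outline} describes the argument and its sources.

\subsection{Toric data}\label{subsec:toric}

Fix a finite set $I=I_1\sqcup\dots\sqcup I_r$, divided into \emph{blocks} with $|I_j|\ge3$, and positive integers $(d_i)_{i\in I}$ with $\sum_{i\in I_j}1/d_i=1$ for each $j$. Put $n_\sigma=(1/d_i)_{i\in I}$, and write $e_K=\sum_{i\in K}e_i\in\Z^I$ for $K\subset I$. Fix also a sublattice $\ol M\subset\Z^I$ which contains every $d_ie_i$ and every $e_{I_j}$, and on which $\langle n_\sigma,-\rangle$ is integral. Set
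\[
\pi:\Z^I\to\wt M:=\Z^I/\langle e_{I_1},\dots,e_{I_r}\rangle,\qquad M:=\pi(\ol M),\qquad G:=\wt M/M.
\]
Let $\Xi$ be the set of $p\in\ol M\cap\Z^I_{\ge0}$ with $\langle n_\sigma,p\rangle=1$, and let $\Xi_0\subset\Xi$ consist of those $p$ having at least two zero entries in each block. Note that $d_ie_i\in\Xi_0$. The last datum is a vector $\lambda\in\R_{>0}^{\Xi_0}$.

\begin{defn}
The \emph{embeddedness condition} says that $e_K\in\ol M$ only when $K$ is a union of blocks. The \emph{no $\bc$ condition} says that no $K$ with $e_K\in\ol M$ satisfies $\sum_{i\in K}(1-2/d_i)=1$.
\end{defn}

\subsection{Symplectic construction}

Let $\Sigma'$ be the fan of $\prod_j\mathbb P^{|I_j|-1}$ in $\wt M_\R$, whose rays are spanned by the $\pi(e_i)$. Let $\varphi$ be the largest positively homogeneous convex function on $\wt M_\R$ with $\varphi(\pi(p))\le\lambda_p$ for all $p\in\Xi_0$. Its domains of linearity form a fan $\Sigma_\lambda$. Using the lattice $M$, we obtain a toric variety $Y_\lambda$.

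\begin{defn}
The \emph{MPCP condition} says that $\Sigma_\lambda$ is a simplicial refinement of $\Sigma'$ with rays spanned by the $\pi(p)$, $p\in\Xi_0$. In that case $\varphi(\pi(p))=\lambda_p$, and there are toric morphisms $Y_\lambda\to\mathbb P^{|I_j|-1}$. The \emph{MPCS condition} says in addition that $Y_\lambda$ is smooth outside the preimages of the torus-fixed points of these projective spaces.
\end{defn}

We assume the MPCS condition throughout. Let $\cP_j$ be the pair of pants $\{\sum_{i\in I_j}x_i=0\}$ in the open torus of $\mathbb P^{|I_j|-1}$. Let $X\subset Y_\lambda$ be the closure of the preimage of $\cP=\prod_j\cP_j$. It is a smooth Calabi--Yau variety, of dimension $n=|I|-2r$. The toric boundary cuts out a simple normal crossings divisor $D=\bigcup_{p\in\Xi_0}D_p$, where each $D_p$ is non-empty but possibly disconnected. The map $X\setminus D\to\cP$ is the $G$-cover classified by the surjection $H_1(\cP)=\wt M\to G$; in particular $X$ is connected. We give $X$ the restriction $\omega_\lambda$ of a toric K\"ahler form, with class Poincar\'e dual to $\sum_p\lambda_pD_p$. This form is $G$-invariant.

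\subsection{Algebraic construction}\label{subsec:B}

Let $\Lambda$ be the Novikov field of series $\sum c_kq^{\nu_k}$ with $c_k\in\C$ and real $\nu_k\to+\infty$. It is algebraically closed, with valuation $\val$ and valuation ring $\Lambda_0$. For $b\in\Lambda^{\Xi_0}$ put
\[
W_b=-\sum_{j=1}^rz^{e_{I_j}}+\sum_{p\in\Xi_0}b_pz^p\ \in\ S_\Lambda:=\Lambda[z_i]_{i\in I}.
\]
In particular $W_0=-\sum_jz^{e_{I_j}}$. Let $\G_\Delta$ be the abelian group generated by $\Z$ and symbols $\zeta_i$, with relations
\begin{equation}\label{eq:rel}
\sum_im_i\zeta_i=2\langle n_\sigma,m\rangle\qquad(m\in\ol M).
\end{equation}
We declare $1$ odd and the $\zeta_i$ even, and put $|z_i|=\zeta_i$, so that $|W_b|=2$. A \emph{graded matrix factorization} of $W_b$ is a $\G_\Delta$-graded free $S_\Lambda$-module $E$ of finite rank, with an endomorphism $\delta$ such that $|\delta|=1$ and $\delta^2=W_b$. The complexes $\Hom(E,E')$ of $S_\Lambda$-linear maps are $\G_\Delta$-graded. Their parts graded by $\Z\subset\G_\Delta$ are the morphism complexes of the dg category $\grmf_\Gamma(S_\Lambda,W_b)$. (The subscript refers to the finite group $\Gamma$ dual to the torsion of $\G_\Delta$.) Shifting the grading of $E$ by $g\in\G_\Delta$ gives its \emph{twist} $E(g)$.

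\subsection{Main results}\label{subsec:main}

Write $\fuk(X,\omega_\lambda)^\bc$ for the Fukaya category whose objects carry bounding cochains. The following are the two main theorems of \cite{SS21}.

\begin{main}\label{main:A}
Suppose that $n\le2$ and that the MPCS and embeddedness conditions hold. Then there exist $b\in\Lambda^{\Xi_0}$ with $\val(b_p)=\lambda_p$, and a quasi-equivalence of $\Z$-graded $\Lambda$-linear $A_\infty$ categories
\[
D^\pi\fuk(X,\omega_\lambda)^\bc\simeq\grmf_\Gamma(S_\Lambda,W_b).
\]
Under the no $\bc$ condition, the superscript $\bc$ may be omitted.
\end{main}

\begin{main}\label{main:B}
The conclusions of Theorem \ref{main:A} hold in any dimension, provided that the MPCS condition holds and the Fukaya category has the properties listed in \S\ref{subsec:ass}.
\end{main}

\begin{rmk}
The properties in \S\ref{subsec:ass} are those assumed in \cite[\S2.5]{SS21}, and we add nothing to the foundations of the subject. As there, when the embeddedness condition fails, the immersed Lagrangians of \S\ref{subsec:L} must be admitted as objects. The right-hand side can be rewritten in terms of coherent sheaves using \cite{Orl09,FK17}, but our proof does not use this.
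\end{rmk}

\subsection{Outline}\label{subsec:outline}

The lifts to $X$ of a product of Sheridan's immersed spheres are described by a single curved $A_\infty$ algebra $A$, supported on an exterior algebra with generators $\theta_i$. We show that $\beta_0=\sum z_i\theta_i$ can be corrected, order by order in the Novikov variables, to a solution of
\begin{equation}\label{eq:MCintro}
\sum_{k\ge0}\mu^k(\beta,\dots,\beta)=W_b\cdot1.
\end{equation}
This is Proposition \ref{prop:MC}, and it is the main step. The obstructions lie in the Koszul complex of the partial derivatives of $W_0$. The gradings show that a first obstruction must be a torus-invariant bivector field, and the first $A_\infty$ relation shows that such an obstruction is incompatible with the Fermat terms $z_i^{d_i}$. Given $\beta$, an explicit formula identifies $A$, twisted by the bounding cochain $\beta|_{z=0}$, with the endomorphisms of the Koszul factorization of $W_b$ (Proposition \ref{prop:functor}). It then remains to check split-generation.

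The explicit formula is the localized mirror functor of Cho, Hong and Lau, who applied it to orbifold spheres and proposed applying it to Fermat hypersurfaces \cite{CHL17}. J.~Smith used it to recover a deformed exterior algebra from its potential \cite{Smi21}; Lemma \ref{lem:koszul} and Proposition \ref{prop:functor} are variants of his arguments. In his setting a filtration makes \eqref{eq:MCintro} automatic, whereas no such filtration is given here. The idea that bivector fields are obstructed by the first-order deformation classes comes from \cite{GHHPS23}, where it is applied to Hochschild cochains within a versality theorem, for $r=1$. The split-generation arguments are due to Dyckerhoff \cite{Dyc11}, Keller--Murfet--Van den Bergh \cite{KMV11} and Ganatra \cite{Gan16}; we include short proofs.

Several parts of the proof in \cite{SS21} have no counterpart here: Kontsevich formality, the signed group actions on both sides, the computation of Hochschild cohomology, the minimal model for matrix factorizations, the comparison at order zero, and the versality theorem. The first two were already avoided in \cite{GHHPS23}. We also replace the tropical smoothness criterion by one convexity inequality, and we do not pass through coherent sheaves on stacks. The only computations with holomorphic curves that we import are (F1)--(F4) of \S\ref{subsec:L}, which concern orders zero and one, and which \cite{SS21} imports too.

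\section{The ambient relative Fukaya category}

\subsection{Gradings and signs}

Define $\wt\G$ in the same way as $\G_\Delta$, but imposing \eqref{eq:rel} only for $m=e_{I_j}$. This is the grading group of the Fukaya category of $\cP$ \cite{She15}. An element of $\wt\G$ is determined by its \emph{degree} in $\Q$ and its \emph{weight} in $\wt M$, where the pairs (degree, weight), or \emph{bidegrees}, of the generators are
\[
1\mapsto(1,0),\qquad\zeta_i\mapsto(2/d_i,\pi(e_i)).
\]
Passing from $\wt\G$ to $\G_\Delta$ amounts to reducing weights modulo $M$. Let $\wedge[\theta]$ be the exterior algebra over $\C$ on odd generators $\theta_i$, $i\in I$, with $|\theta_i|=1-\zeta_i$. It has a basis $\theta^K$, $K\subset I$. The monomial $z^c\theta^K$ has bidegree
\begin{equation}\label{eq:bideg}
\big(2\langle n_\sigma,c-e_K\rangle+|K|,\ \pi(c-e_K)\big).
\end{equation}
Only finitely many monomials have any given degree. For this reason, all homogeneous series in $z$ below are polynomials.

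Fix even representatives in $\G_\Delta$ for the finite group $\G_\Delta/\Z\cong G$. A $\G_\Delta$-graded $A_\infty$ algebra $B$ determines a $\Z$-graded category $\cC(B)$, which has these representatives as objects and $\hom^k(g,h)=B_{k+h-g}$. For example, $\cC(\End(E))$ is the full subcategory of $\grmf_\Gamma(S_\Lambda,W_b)$ on the corresponding twists of $E$.

Our signs are those of \cite{Sei08}. The $A_\infty$ relations read
\[
\sum(-1)^{\maltese_i}\mu(x_k,\dots,\mu(x_{i+l},\dots,x_{i+1}),x_i,\dots,x_1)=0,\qquad\maltese_i=\sum_{s\le i}(|x_s|-1).
\]
A dg algebra has $\mu^1(x)=(-1)^{|x|}dx$ and $\mu^2(x_2,x_1)=(-1)^{|x_1|}x_2x_1$. A strict unit satisfies $\mu^2(x,1)=x=(-1)^{|x|}\mu^2(1,x)$ and is killed by the other operations. We identify scalars with multiples of the unit. Inserting an odd element $\beta$ in all possible ways gives twisted operations $\mu_\beta^k$, which satisfy the same relations and have the same strict unit. The curvature $\mu^0_\beta$ is the left side of \eqref{eq:MCintro}.

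\subsection{Coefficient ring}

The relative Fukaya category depends on a rational polyhedral cone $\Nef$ of effective ample divisors supported on $D$ \cite{She20}. We start from a small rational polyhedral cone around $\sum\lambda_pD_p$, and let $\Nef$ consist of all effective divisors which differ from one of its members by a real combination of divisors of toric characters. Then
\[
\Nef_{amb}:=\Big\{\nu\in\R^{\Xi_0}:\sum\nu_pD_p\in\Nef\Big\}=(U+M_\R^\vee)\cap\R^{\Xi_0}_{\ge0},
\]
where $U$ is a small conical neighbourhood of $\lambda$. Here we view $\nu$ as the function, linear on the cones of $\Sigma_\lambda$, with value $\nu_p$ at $\pi(p)$. We take $U$ so small that all its members are convex. Each member of $\Nef_{amb}$ can then be moved off any toric stratum within $\Nef_{amb}$, which is the `niceness' required in \cite{She20,SS21}.

Let $Q\subset\Z^{\Xi_0}$ be the monoid of lattice points in the dual of $\Nef_{amb}$. It contains the basis vectors $e_p$. For $a,a'\in Q$, write $a'\le a$ if $a-a'\in Q$, and put $\bar a=\sum_pa_p\pi(p)\in M$. Since $\lambda$ is interior to $\Nef_{amb}$, the function $a\mapsto\lambda\cdot a$ is positive on $Q\setminus0$ and has finite sublevel sets. So we may argue by induction on $\le$.

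The coefficient ring $R$ is the graded completion of $\C[Q]$, where the monomial $t^a$ has bidegree $(0,-\bar a)$. We write $t_p=t^{e_p}$, and $\fm$ for the ideal of series without constant term. We make $\Lambda_0$ an $R$-algebra by $t^a\mapsto q^{\lambda\cdot a}$.

\begin{lem}\label{lem:Q}
Let $a\in Q$ and $p\in\Xi_0$.
\begin{enumerate}
\item[(a)] If $\bar a=\pi(p)$, then $e_p\le a$.
\item[(b)] If $a\le e_p$, then $a=0$ or $a=e_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Given $\nu\in\Nef_{amb}$, convexity provides a linear function $\ell\le\nu$ with equality at $\pi(p)$. Then $\nu-\ell\in\Nef_{amb}$. If $\bar a=\pi(p)$, we get $\nu\cdot(a-e_p)=(\nu-\ell)\cdot a\ge0$, which proves (a).

For $\nu=\lambda$, strict convexity lets us take $\lambda-\ell$ positive on all the other rays. Hence $\Nef_{amb}$ contains a non-empty open subset of the hyperplane $\nu_p=0$. If $a$ and $e_p-a$ lie in $Q$, both must annihilate this subset. So $a\in\Z e_p$, and $0\le\lambda\cdot a\le\lambda_p$ gives (b).
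\end{proof}

\subsection{Assumptions about the Fukaya category}\label{subsec:ass}

The first three assumptions are \cite[Assumptions 5.1, 5.3, 5.4]{She20}, in their ambient form.

\begin{enumerate}
\item[(A1)] The ambient relative Fukaya category $\fuk_{amb}(X,D,\Nef)$ is a graded, possibly curved, deformation over $R$ of the exact category $\fuk(X\setminus D)$. It counts a disc $u$ with weight $\prod_pt_p^{u\cdot D_p}$.
\item[(A2)] The coefficient of $t_p$ in its operations represents the sum, over the components of $D_p$, of the classes $\mathsf{co}$ of \cite[\S4.4]{She20}. These Hochschild classes count discs that meet the given component once and avoid the rest of $D$.
\item[(A3)] The $\Z$-graded category $\fuk_{amb}(X,D,\Nef)^\bc\otimes_R\Lambda$ embeds fully faithfully into $\fuk(X,\omega_\lambda)^\bc$.
\item[(A4)] There is an open--closed map $\OC:\HH_\bullet(\fuk(X,\omega_\lambda)^\bc)\to H^{\bullet+n}(X;\Lambda)$. The trace $\int_X\OC$ is a weak proper Calabi--Yau structure, and $\OC$ takes the Mukai pairing to $(-1)^{n(n+1)/2}$ times the Poincar\'e pairing.
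\item[(A5)] For each object there are a coproduct and a unital closed--open map $\mathcal{CO}^0$, which satisfy the Cardy relation with $\OC$ as in \cite{Abo10}.
\end{enumerate}

We use (A5) only through Abouzaid's criterion \cite{Abo10}: a full subcategory split-generates if $1\in H^0(X;\Lambda)$ lies in the image of its Hochschild homology under $\OC$.

\begin{rmk}\label{rmk:dim2}
If $n\le2$, then for a generic almost complex structure an embedded graded Lagrangian bounds no non-constant holomorphic disc and meets no non-constant holomorphic sphere. For such objects (A1)--(A5) are established by classical methods; see \cite{Sei15,She16}, \cite[\S1.3]{She20} and \cite[Theorem 31]{Gan16}. This is the Fukaya category meant in Theorem \ref{main:A}, as in \cite{SS21}.
\end{rmk}

\section{Computations in the Fukaya category}

\subsection{The immersed Lagrangian}\label{subsec:L}

We use the following published computations.

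\begin{enumerate}
\item[(F1)] There is an exact immersed Lagrangian sphere $L_j$ in $\cP_j$, with a brane structure, whose graded Floer cohomology algebra is the exterior algebra on $\theta_i$, $i\in I_j$. The generators $1$ and $\theta^{I_j}$ come from the cohomology of the sphere, and the others from its double points. In a minimal model, the element $\beta_0^j=\sum_{i\in I_j}z_i\theta_i$ satisfies $\mu^{|I_j|}(\beta_0^j,\dots,\beta_0^j)=\pm z^{e_{I_j}}$ \cite[Theorem 5.12, Proposition 5.13]{She11}.
\item[(F2)] The class $\mathsf{co}$ of the hyperplane $\{x_i=0\}$ is a Hochschild class $\kappa_i$ of this algebra, graded like $z_i$. Its leading terms are $\kappa_i^0=0$ and $\kappa_i^1=\pm\partial/\partial\theta_i$ \cite[Proposition 6.2]{She15}.
\item[(F3)] The Floer algebra of $L=\prod_jL_j$ is quasi-isomorphic to the tensor product of those of the $L_j$, and the class of $\{x_i=0\}$ becomes $1\otimes\dots\otimes\kappa_i\otimes\dots\otimes1$ \cite{Amo17}, \cite[Proposition 4.25]{She20}. We still call it $\kappa_i$.
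\item[(F4)] The classes $\mathsf{co}$ are multiplicative and compatible with branched covers \cite[Lemmas 4.13, 4.22]{She20}. A small disc transverse to $D_p$ projects to a disc meeting each $\{x_i=0\}$ to order $p_i$. So on the lifts of $L$, the class in (A2) is the pullback of $\pm\prod_i\kappa_i^{p_i}$.
\end{enumerate}

The exact category and the classes $\mathsf{co}$ do not depend on the relative K\"ahler form \cite[\S4.5, Remark 5.14]{She20}, so these statements apply to $\omega_\lambda$. We now put them into the form that we need. Set $\beta_0=\sum_{i\in I}z_i\theta_i$, and for a homogeneous Hochschild cochain $\phi$ on $\wedge[\theta]$ write
\[
\ev(\phi)=\sum_{k\ge0}\phi^k(\beta_0,\dots,\beta_0)\ \in\ C:=\C[z]\otimes\wedge[\theta].
\]

\begin{prop}\label{prop:A}
There is a strictly unital, $\wt\G$-graded, curved $A_\infty$ algebra $A=R\otimes\wedge[\theta]$, with operations $\mu=\sum_{a\in Q}t^a\mu_a$, which has the following properties.
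\begin{enumerate}
\item[(i)] $A_0=(\wedge[\theta],\mu_0)$ is uncurved and minimal, with the exterior product, and $\ev(\mu_0)=W_0$.
\item[(ii)] $[\mu_{e_p}]=\pm\prod_i\kappa_i^{p_i}$ in $\HH^\bullet(A_0)$, where $\kappa_i^0=0$ and $\kappa^1_i=\pm\partial/\partial\theta_i$.
\item[(iii)] Suppose $\gamma\in\fm A$ has bidegree $(1,0)$ and $\mu^0_\gamma=0$, and let $A^\gamma=(A,\mu_\gamma)$. Then $\cC(A^\gamma\otimes_R\Lambda)$ is quasi-equivalent to a full subcategory of $\fuk(X,\omega_\lambda)^\bc$, consisting of the lifts of $L$ with certain bounding cochains. Under the no $\bc$ condition these cochains vanish.
\end{enumerate}
Under the embeddedness condition, the lifts of $L$ are embedded.
\end{prop}

\begin{proof}
The group $G$ permutes the lifts of $L$ simply transitively. The generator $\theta^K$ lifts to morphisms between lifts which differ by its weight modulo $M$. The self-intersections of $L$ correspond to those $K$ which are not unions of blocks. Such a self-intersection persists in a lift only if $e_K\in\ol M$, which proves the last assertion.

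Since $G$ acts freely on these objects, we may take it to act strictly on their full subcategory of $\fuk_{amb}(X,D,\Nef)$, up to shifts \cite[Lemma 5.12]{She20}. The structure constants then depend only on the images of the generators in $\cP$, and so define a curved deformation over $R$ of the Floer algebra of $L$. It is $\wt\G$-graded \cite[\S4.9]{She20}: the degree is the Maslov index for the holomorphic volume form of $X$, and the weight records classes in $H_1(\cP)$, where a meridian of $D_p$ has class $\pi(p)$. For this deformation, the embedding in (iii) is given by (A3).

The embedding survives replacing the deformation by a filtered homotopy equivalent one, because such equivalences transport bounding cochains. By homological perturbation \cite[\S5.4]{FOOO} we may thus assume that $A_0$ is minimal, and by \cite[Lemma 2.1]{Sei08} that it is strictly unital. We then make each $\mu_a$, $a\ne0$, normalized, meaning that it vanishes when an input is $1$. If this has been done below $a$, the $A_\infty$ relation shows that $[\mu_0,\mu_a]$ is normalized. Normalized cochains compute Hochschild cohomology, so $\mu_a+[\mu_0,\phi]$ is normalized for some $\phi$. The formal diffeomorphism $\mathrm{id}\pm t^a\phi$ makes this change, and affects only orders $\ge a$.

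The no $\bc$ condition forces $|I_j|\ge4$ (take $K=I_j$). In that case we choose the Floer data using a function with two critical points on each sphere, so that the $\theta^K$ are a basis of the Floer complex from the outset. The condition says that no $t^a\theta^K$ has bidegree $(1,0)$, so the bounding cochains vanish. This proves (iii).

Part (ii) follows from (A2) and (F2)--(F4), as the leading term of $\kappa_i$ is unchanged on passing to tensor products or to another minimal model.

For (i), consider a monomial $z^c\theta^K$ of weight zero. Then $c-e_K=\sum\ell_je_{I_j}$, where $\ell_j\ge-1$ with equality only if $I_j\subset K$. Its degree is $\sum_j(2\ell_j+|K\cap I_j|)$, a sum of non-negative terms. Hence the only such monomials of degree $1$ with $c\ne0$ are the $z_i\theta_i$, and the only ones of degree $2$ and order at least $3$ in $z$ are the $z^{e_{I_j}}$. As $\beta_0\wedge\beta_0=0$, the second fact gives $\ev(\mu_0)=\sum c_jz^{e_{I_j}}$. By the first, the $A_\infty$ morphism from the $j$th factor to $A_0$ supplied by (F3) pushes $\beta_0^j$ forward to itself. So $c_j=\pm1$ by (F1). Changing the sign of one $\theta_i$ per block if necessary, we get $c_j=-1$.
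\end{proof}

\subsection{Koszul complexes}

For a polynomial $V$ in $z$, put
\[
\iota_V=\sum_i\frac{\partial V}{\partial z_i}\frac{\partial}{\partial\theta_i}.
\]
These operators anticommute with each other. They appear when one linearizes \eqref{eq:MCintro}. By Lemma \ref{lem:Q}(b), killing every $t^a$ except $1$ and $t_p$ defines a quotient ring $\C[t_p]/t_p^2$ of $R$.

\begin{lem}\label{lem:koszul}
Let $T$ be $\C$ or $\C[t_p]/t_p^2$. Suppose that $\beta\in T\otimes C$ has bidegree $(1,0)$, reduces to $\beta_0$, and satisfies $\mu^0_\beta=V\in T[z]$. Then there is a graded $T[z]$-linear isomorphism of complexes
\[
\Phi:(T\otimes C,\iota_V)\longrightarrow(T\otimes C,\mu^1_\beta)
\]
with $\Phi(1)=1$, compatible with setting $t_p=0$.
\end{lem}

\begin{proof}
Put $\xi_i=\partial\beta/\partial z_i$ and $\Theta_i(x)=-\mu^2_\beta(x,\xi_i)$. Differentiating $\mu^0_\beta=V$ gives $\mu^1_\beta(\xi_i)=\partial V/\partial z_i$. The curvature is a multiple of the strict unit, so the $A_\infty$ relation for the inputs $(x,\xi_i)$ reads
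\[
\mu^1_\beta\Theta_i+\Theta_i\mu^1_\beta=\partial V/\partial z_i.
\]
Also $\mu^1_\beta(1)=0$. Therefore $\Phi(\theta_{i_1}\cdots\theta_{i_s})=\Theta_{i_1}\cdots\Theta_{i_s}(1)$, for $i_1<\dots<i_s$, defines a chain map. Modulo $z$ and $t_p$ it sends $\theta^K$ to $\pm\theta^K$, so it is invertible by the graded Nakayama lemma.
\end{proof}

Let $\fd_0$ be the differential on $C$ obtained by twisting $\mu_0$ by $\beta_0$. The case $T=\C$ identifies $(C,\fd_0)$ with $(C,\iota_{W_0})$, by a map which is the identity on $\C[z]$.

Let $J\subset\C[z]$ be the Jacobian ideal of $W_0$, generated by the monomials $z^{e_{I_j}-e_i}$ for $i\in I_j$. Elements of $J$ are $\iota_{W_0}$-boundaries, and every $\iota_{W_0}$-boundary has coefficients in $J$. For $p\in\Xi$, we have $z^p\notin J$ exactly when $p\in\Xi_0$. In particular the span $P$ of $\{z^p:p\in\Xi_0\}$ contains no non-zero boundary. Part (a) of the next lemma is an observation from \cite[\S3.2]{SS21}.

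\begin{lem}\label{lem:cycles}
The following hold in the complex $(C,\iota_{W_0})$.
\begin{enumerate}
\item[(a)] Every cycle is homologous to a polynomial in the $z_i$ and the $u_i:=z_i\theta_i$.
\item[(b)] Every cycle of degree $2$ and weight in $M\setminus0$ is homologous to an element of $P$.
\item[(c)] If $h$ is a cycle of bidegree $(2,0)$, and $\iota_{z^p}h$ is a boundary for each $p=d_ie_i$, then $h$ is a boundary.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The complex is a tensor product over the blocks, so we may suppose $r=1$. Modulo $z_i$, the equation $\iota_{W_0}x=0$ becomes $z^{e_I-e_i}\,\partial x/\partial\theta_i\equiv0$. So every monomial of a cycle which contains $\theta_i$ also contains $z_i$.

(b) The monomial $z^wu^K$, where $w\ge0$, has bidegree $(2\langle n_\sigma,w\rangle+|K|,\pi(w))$. If its weight lies in $M$, then $\langle n_\sigma,w\rangle$ is a non-negative integer. So in degree $2$, either $K=\emptyset$ and $w\in\Xi$, or $|K|=2$ and $w=0$. A monomial of the first kind lies in $P$ or in $J$, and one of the second kind has weight zero.

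(c) No $z^p$ with $p\in\Xi_0$ has weight zero, and the hypothesis depends only on the class of $h$. So by the preceding paragraph we may take $h=\sum_{i<l}h_{il}u_iu_l$, with $(h_{il})$ an antisymmetric complex matrix. For $p=d_ie_i$ we have
\[
\iota_{z^p}h=d_i\sum_lh_{il}\,z_i^{d_i}z_l\,\theta_l.
\]
Thus $h_{il}\ne0$ implies $z_i^{d_i}z_l\in J$, which means that $i$ and $l$ lie in a common block of size three. So $h$ is a sum of cycles, each supported on one such block. On a block $\{1,2,3\}$, the cycles of this form are the multiples of
\[
u_1u_2+u_2u_3+u_3u_1=-\iota_{W_0}(\theta_1\theta_2\theta_3).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:first}
For $p\in\Xi_0$, we have $\ev(\mu_{e_p})\in\pm z^p+\im\fd_0$.
\end{lem}

\begin{proof}
If $\phi$ is normalized, then $\ev([\mu_0,\phi])=\fd_0\ev(\phi)$, since the remaining terms insert the scalar $\ev(\mu_0)$ into $\phi$. Moreover $\ev$ takes the cup product to the product $\mu^2_{\beta_0}$, up to sign, as one sees by writing out both. By Proposition \ref{prop:A}(ii), it is therefore enough to show that $\ev(\kappa_i)$ is homologous to $\pm z_i$.

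If $w\ge0$ and $\pi(w)=\pi(e_i)$, then $w\ge e_i$. So $z_i$ is the only monomial $z^wu^K$ of its bidegree, and by Lemma \ref{lem:cycles}(a), $\ev(\kappa_i)$ is homologous to $cz_i$ for some $c\in\C$. Boundaries vanish to second order at $z=0$, so $c=\kappa_i^1(\theta_i)=\pm1$.
\end{proof}

\subsection{The Maurer--Cartan equation}

\begin{prop}\label{prop:MC}
There exist $\beta\in A[z]$ of bidegree $(1,0)$ with $\beta\equiv\beta_0\bmod\fm$, and $\psi_p\in R$ with $\psi_p\equiv\pm1\bmod\fm$, such that
\[
\mu^0_\beta=W_0+\sum_{p\in\Xi_0}\psi_pt_pz^p.
\]
\end{prop}

\begin{proof}
We construct $\beta=\sum_at^a\beta_a$ by induction, with $\beta_a\in C$ of bidegree $(1,\bar a)$. For $a\ne0$, the coefficient of $t^a$ in $\mu^0_\beta$ has the form $\fd_0\beta_a+o_a$. Here $o_a$ has bidegree $(2,\bar a)$ and depends only on the $\beta_{a'}$ with $a'<a$.
\begin{itemize}
\item If $o_a\in P+\im\fd_0$, choose $\beta_a$ so that $w_a:=\fd_0\beta_a+o_a$ lies in $P$, and put $\epsilon_a=0$.
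\item Otherwise call $a$ \emph{obstructed}, and put $\beta_a=0$, $w_a=0$ and $\epsilon_a=o_a$.
\end{itemize}
The result is an element $\beta$ with
\[
\mu^0_\beta=W_0+\sum_{a\ne0}t^aw_a+\sum_{a\text{ obstructed}}t^a\epsilon_a.
\]
By Lemma \ref{lem:Q}(b) we have $o_{e_p}=\ev(\mu_{e_p})$. So Lemma \ref{lem:first} shows that $e_p$ is unobstructed, with $w_{e_p}=\pm z^p$. The monomial $z^p$ can occur in $w_a$ only if $\bar a=\pi(p)$, and then $a\ge e_p$ by Lemma \ref{lem:Q}(a). Hence $\sum t^aw_a$ has the required form, and it remains to show that no $a$ is obstructed.

Write $\mu^1_\beta=\sum t^a\fd_a$. The first $A_\infty$ relation says that $\mu^1_\beta(\mu^0_\beta)=0$, and $\mu^1_\beta$ kills scalars. So for every $c\in Q$,
\begin{equation}\label{eq:bianchi}
\sum_{a\le c,\ a\text{ obstructed}}\fd_{c-a}\,\epsilon_a=0.
\end{equation}
Suppose that $a$ is a minimal obstructed element. Taking $c=a$ gives $\fd_0\epsilon_a=0$. As $\epsilon_a\notin P+\im\fd_0$, Lemma \ref{lem:cycles}(b) shows that $\bar a=0$.

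Now fix $p\in\Xi_0$. We claim that an obstructed element $a''\le a+e_p$ must be $a$ or $a+e_p$. Indeed, choose a minimal obstructed $a'\le a''$. Then $\bar a'=0$ too, so Lemma \ref{lem:Q}(a) applies to $a+e_p-a'\in Q$ and gives $a'\le a$. Thus $a'=a$, so $a\le a''\le a+e_p$, and the claim follows from Lemma \ref{lem:Q}(b).

For $c=a+e_p$, equation \eqref{eq:bianchi} therefore has just two terms:
\[
\fd_{e_p}\epsilon_a+\fd_0\epsilon_{a+e_p}=0.
\]
So $\epsilon_a+t_p\epsilon_{a+e_p}$ is a cycle for $\mu^1_\beta$ over $T=\C[t_p]/t_p^2$. Over this ring $\mu^0_\beta=W_0\pm t_pz^p$, so Lemma \ref{lem:koszul} applies. It turns our cycle into a cycle $h+t_ph'$ for $\iota_{W_0}\pm t_p\iota_{z^p}$, where $h$ corresponds to $\epsilon_a$ under the isomorphism for $T=\C$ and is independent of $p$. Hence $\iota_{z^p}h=\mp\iota_{W_0}h'$ is a boundary, for every $p$. By Lemma \ref{lem:cycles}(c), $h$ is a boundary. Then $\epsilon_a\in\im\fd_0$, contradicting the choice of $a$.
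\end{proof}

From now on, $b_p$ denotes the image of $\psi_pt_p$ in $\Lambda_0$. It has valuation $\lambda_p$. Setting $z=0$ in Proposition \ref{prop:MC} shows that $\gamma:=\beta|_{z=0}\in\fm A$ satisfies $\mu^0_\gamma=0$. We put
\[
B:=A^\gamma\otimes_R\Lambda_0,\qquad\mathbf C:=\cC(B\otimes_{\Lambda_0}\Lambda).
\]
By Proposition \ref{prop:A}(iii), we may regard $\mathbf C$ as a full subcategory of $\fuk(X,\omega_\lambda)^\bc$.

\section{Graded matrix factorizations}

\subsection{Koszul factorizations}

Let $S=T[y_1,\dots,y_m]$ be a polynomial ring over a commutative ring $T$, graded by even elements of $\G_\Delta$. Let $V=\sum y_iV_i$, where $|V_i|=2-|y_i|$. The \emph{Koszul factorization} of $V$ with respect to $y$ is
\[
\cO=\Big(S\otimes\wedge[\theta_1,\dots,\theta_m],\ -\sum_i\big(y_i\theta_i+V_i\,\partial/\partial\theta_i\big)\Big),\qquad|\theta_i|=1-|y_i|.
\]
Up to twist, duals and external tensor products of Koszul factorizations are again Koszul factorizations. The rest of our treatment rests on one standard fact (compare \cite[\S4]{Dyc11}).

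\begin{lem}\label{lem:rep}
For any graded factorization $E$ of $V$, the map $\Hom(\cO,E)\to E/(y)E$ given by $f\mapsto f(1)$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
It is clearly a surjective chain map; let $N$ be its kernel. Decompose $\Hom(\cO,E)$ according to the exterior degree $s$ of the input. The terms $y_i\theta_i$ contribute a part $\partial'$ of the differential which lowers $s$ by one, and the other terms do not lower $s$. With the differential $\partial'$ we have the Koszul resolution of $E/(y)E$, so $(N,\partial')$ is exact. The lowest component of a cycle $x\in N$ is $\partial'$-closed, hence of the form $\partial'x'$. Subtracting the full differential of $x'$ from $x$ raises the lowest value of $s$. After finitely many steps we reach zero, so $N$ is acyclic.
\end{proof}

\subsection{The mirror functor}

Let $\cO_0$ be the Koszul factorization of $W_b$ with respect to $z$, where we write $W_b=\sum z_iV_i$ by assigning each monomial to one of its variables. It is defined over $\Lambda_0$.

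\begin{prop}\label{prop:functor}
There is a $\G_\Delta$-graded $A_\infty$ quasi-isomorphism $B\to\End(\cO_0)$. Hence $\mathbf C$ is quasi-equivalent to a full subcategory of $\grmf_\Gamma(S_\Lambda,W_b)$ which contains every twist of $\cO_0$ up to shift.
\end{prop}

\begin{proof}
We work over $\Lambda_0$, and write $\mu$ for the operations of $B$. The element $\beta'=\beta-\gamma$ vanishes at $z=0$ and satisfies $\sum\mu^k(\beta',\dots,\beta')=W_b$. Put $E=B[z]$, and define $F^k(x_k,\dots,x_1)\in\End(E)$, for $k\ge0$, by
\[
F^k(x_k,\dots,x_1)(v)=(-1)^{|v|}\sum_{l\ge0}\mu^{k+1+l}(x_k,\dots,x_1,v,\underbrace{\beta',\dots,\beta'}_l).
\]
Sum the $A_\infty$ relations for the inputs $(x_k,\dots,x_1,v,\beta',\dots,\beta')$. The terms whose inner operation involves only $\beta'$ insert the scalar $W_b$, so they contribute $W_bv$ if $k=0$ and nothing otherwise. For $k=0$ we find that $\delta:=F^0$ satisfies $\delta^2=W_b$. For $k\ge1$ we find
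\[
\sum_{i=0}^k(-1)^{1+\maltese_i}F(x_k,\dots,x_{i+1})F(x_i,\dots,x_1)=\sum(-1)^{\maltese_i}F(x_k,\dots,\mu(\dots,x_{i+1}),x_i,\dots,x_1).
\]
This says that $(F^k)_{k\ge1}$ is an $A_\infty$ morphism from $B$ to the dg algebra $\End(E,\delta)$.

The complex $E/(z)E$ is $B$, with differential $v\mapsto(-1)^{|v|}\mu^1(v)$, and $1$ is a cycle in it. By Lemma \ref{lem:rep}, there is a closed grading-preserving map $f:\cO_0\to E$ with $f(1)\equiv1\bmod(z)$.

We claim that $f$ is an isomorphism. Its source and target have the same underlying graded module. Modulo the maximal ideal of $\Lambda_0$, both differentials have the form $-\sum z_i\theta_i+O(z^2)$: for $E$ because $A_0$ is minimal with the exterior product, and for $\cO_0$ because $W_0$ has order at least three. Let $\bar f$ be the reduction of $f$ modulo this ideal and $(z)$. The terms linear in $z$ in the equation $\delta f=f\delta_{\cO_0}$ show that $\bar f$ commutes with left multiplication by each $\theta_i$. As $\bar f(1)=1$, it is the identity. Now $\det f$ has degree zero, so lies in $\Lambda_0$, and it reduces to $1$. This proves the claim.

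Finally, strict unitality gives $F^1(x)(1)=x$. So the composite
\[
B\xrightarrow{\ F^1\ }\End(E)\xrightarrow{\ \circ f\ }\Hom(\cO_0,E)\longrightarrow E/(z)E=B
\]
is the identity. The second map is an isomorphism and the third is a quasi-isomorphism by Lemma \ref{lem:rep}. Hence $F^1$ is a quasi-isomorphism.
\end{proof}

From here on we work over $\Lambda$.

\subsection{The critical locus of $W_b$}

\begin{prop}\label{prop:isol}
The origin is the only critical point of $W_b$.
\end{prop}

\begin{proof}
Suppose that $z\in\Lambda^I\setminus0$ is critical. Let $c_m$ be the value at $z$ of the term of $W_b$ with exponent $m$. The equations $z_i\,\partial W_b/\partial z_i=0$ say that $\sum c_mm=0$. Some $c_m$ is non-zero, because of the Fermat terms. After rescaling $z_i\mapsto q^{s/d_i}z_i$, we may assume that $\min\val(c_m)=0$. Taking constant terms, we see that the set $Z=\{m:\val(c_m)=0\}$ is linearly dependent.

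Put $v_i=\val(z_i)$, or take $v_i$ to be a large real number if $z_i=0$. Then $\langle v,e_{I_j}\rangle\ge0$ for all $j$, and $\lambda_p+\langle v,p\rangle\ge0$ for all $p\in\Xi_0$, with equality if $p\in Z$. The function
\[
\chi(x)=\langle v,x\rangle-\sum_j\langle v,e_{I_j}\rangle\min_{i\in I_j}x_i
\]
descends to a convex function on $\wt M_\R$ which is linear on the cones of $\Sigma'$. So $\varphi+\chi$ is convex, and its domains of linearity are exactly the cones of $\Sigma_\lambda$. Its value at $\pi(p)$ is $\lambda_p+\langle v,p\rangle$, so it is non-negative. Its zero set is therefore a single cone of $\Sigma_\lambda$. That cone is simplicial, so the $\pi(p)$ with $p\in Z\cap\Xi_0$ are linearly independent. Since the $e_{I_j}$ form a basis of $\ker\pi$, the set $Z$ is linearly independent, a contradiction.
\end{proof}

\subsection{Split-generation}

\begin{lem}\label{lem:gen}
Let $V\in\Lambda[y]$ be homogeneous with $|V|=2$, where the $y_i$ are even and of positive degree. Suppose that its only critical point is the origin. Then the twists of a Koszul factorization $\cO$ with respect to $y$ split-generate the graded factorizations of $V$.
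\end{lem}

\begin{proof}
Let $(E,\delta)$ be a factorization. Differentiating $\delta^2=V$ shows that the partial derivatives of $V$ act null-homotopically on $E$. Hence so does each $y_i^N$, for $N$ large. Write $K(\dots)$ for a Koszul complex. Then a twist of $E$ is a summand of $K(y_1^N,\dots,y_m^N)\otimes E$. By the octahedral axiom, the latter is an iterated cone of twists of $K(y)\otimes E$.

Write $\bar E=E/(y)E$. We apply Lemma \ref{lem:rep} first to $K(y)$, which is a Koszul factorization of $0$, and then to $\cO$. This gives quasi-isomorphisms
\[
\Hom(K(y)\otimes E,E')=\Hom\big(K(y),\Hom(E,E')\big)\longrightarrow\Hom_\Lambda(\bar E,\bar E')\longleftarrow\Hom(\bar E\otimes_\Lambda\cO,E'),
\]
natural in $E'$. By Yoneda's lemma, $K(y)\otimes E$ is homotopy equivalent to $\bar E\otimes_\Lambda\cO$. As $\bar E$ is a finite-dimensional complex of vector spaces, this is equivalent to a finite sum of twists of $\cO$.
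\end{proof}

\begin{prop}\label{prop:Bgen}
We have $D^\pi\mathbf C\simeq\grmf_\Gamma(S_\Lambda,W_b)$, and $\mathbf C$ is non-zero, smooth and proper.
\end{prop}

\begin{proof}
By Propositions \ref{prop:functor} and \ref{prop:isol} and Lemma \ref{lem:gen}, $\mathbf C$ split-generates $\grmf_\Gamma(S_\Lambda,W_b)$. This category is split-closed. Indeed, the closed degree-zero endomorphisms of an object form a finite-dimensional algebra, so idempotents in cohomology lift to it, and a graded summand of a free module is free.

The category $\mathbf C$ is proper because $B$ has finite rank. It is non-zero because $\End(\cO_0)\simeq\cO_0/(z)\cO_0$, which has zero differential.

For smoothness, put $\mathcal B=\End(\cO_0)$, and consider graded factorizations of $W_b(z)-W_b(z')$, whose only critical point is again the origin. The object $\cO'=\cO_0\boxtimes\cO_0^\vee$ has endomorphism algebra $\mathcal B\otimes\mathcal B^{op}$, and its twists split-generate by Lemma \ref{lem:gen}. So $\Hom(-,\cO')$ takes every factorization to a perfect graded $\mathcal B$-bimodule. Apply this to the Koszul factorization $\Delta$ with respect to $y=z-z'$, over $T=\Lambda[z']$. Lemma \ref{lem:rep} gives a quasi-isomorphism of bimodules
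\[
\Hom(\Delta,\cO')\simeq\cO'/(z-z')\cO'=\cO_0\otimes_{S_\Lambda}\cO_0^\vee=\mathcal B.
\]
Thus the diagonal bimodule of $\mathcal B$ is split-generated by twists of $\mathcal B\otimes\mathcal B$. On passing from $\mathcal B$ to $\cC(\mathcal B)$, each of these twists becomes a sum, indexed by the finite group $G$, of shifted representable bimodules. So $\cC(\mathcal B)\simeq\mathbf C$ is smooth.
\end{proof}

\begin{prop}\label{prop:Agen}
$\mathbf C$ split-generates $\fuk(X,\omega_\lambda)^\bc$.
\end{prop}

\begin{proof}
This is Ganatra's argument \cite{Gan16}. By the weak Calabi--Yau property, a non-zero object of $\mathbf C$ has an endomorphism of degree $n$ with non-zero trace. Its class $\alpha\in\HH_n(\mathbf C)$ is therefore non-zero. The Mukai pairing of a smooth and proper category is non-degenerate \cite[Theorem 1.4]{Shk13}, so $\alpha$ pairs non-trivially with some $\alpha'\in\HH_{-n}(\mathbf C)$. By (A4), $\OC(\alpha')$ is then a non-zero element of $H^0(X;\Lambda)=\Lambda\cdot1$, and Abouzaid's criterion applies.
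\end{proof}

\begin{proof}[Proof of Theorems \ref{main:A} and \ref{main:B}]
Propositions \ref{prop:Bgen} and \ref{prop:Agen} give
\[
D^\pi\fuk(X,\omega_\lambda)^\bc\simeq D^\pi\mathbf C\simeq\grmf_\Gamma(S_\Lambda,W_b),
\]
and $\val(b_p)=\lambda_p$ by Proposition \ref{prop:MC}. Under the no $\bc$ condition, $\mathbf C$ lies in the full subcategory of objects with zero bounding cochain, by Proposition \ref{prop:A}(iii), and so split-generates that category as well. This proves Theorem \ref{main:B}.

In the situation of Theorem \ref{main:A} the lifts of $L$ are embedded, by Proposition \ref{prop:A}. So (A1)--(A5) hold by Remark \ref{rmk:dim2}, and Theorem \ref{main:B} applies.
\end{proof}

\begin{thebibliography}{GHHPS24}

\bibitem[Abo10]{Abo10}
M.~Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 191--240.

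\bibitem[Amo17]{Amo17}
L.~Amorim, \emph{The K\"unneth theorem for the Fukaya algebra of a product of Lagrangians}, Internat. J. Math. \textbf{28} (2017), no.~4.

\bibitem[Bat94]{Bat94}
V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem[BB97]{BB97}
V.~Batyrev and L.~Borisov, \emph{Dual cones and mirror symmetry for generalized Calabi--Yau manifolds}, in Mirror symmetry II, Amer. Math. Soc., 1997, 71--86.

\bibitem[CHL17]{CHL17}
C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Localized mirror functor for Lagrangian immersions, and homological mirror symmetry for $\mathbb P^1_{a,b,c}$}, J. Differential Geom. \textbf{106} (2017), 45--126.

\bibitem[Dyc11]{Dyc11}
T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[FK17]{FK17}
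D.~Favero and T.~Kelly, \emph{Proof of a conjecture of Batyrev and Nill}, Amer. J. Math. \textbf{139} (2017), 1493--1520.

\bibitem[FOOO]{FOOO}
K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, Amer. Math. Soc., 2009.

\bibitem[Gan16]{Gan16}
S.~Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem[GHHPS23]{GHHPS23}
S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano and N.~Sheridan, \emph{Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

\bibitem[GHHPS24]{GHHPS24}
S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano and N.~Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem[GP90]{GP90}
B.~Greene and M.~R.~Plesser, \emph{Duality in Calabi--Yau moduli space}, Nuclear Phys. B \textbf{338} (1990), 15--37.

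\bibitem[KMV11]{KMV11}
B.~Keller, D.~Murfet and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

\bibitem[Orl09]{Orl09}
D.~Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem[Sei08]{Sei08}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem[Sei15]{Sei15}
P.~Seidel, \emph{Homological mirror symmetry for the quartic surface}, Mem. Amer. Math. Soc. \textbf{236} (2015), no.~1116.

\bibitem[She11]{She11}
N.~Sheridan, \emph{On the homological mirror symmetry conjecture for pairs of pants}, J. Differential Geom. \textbf{89} (2011), 271--367.

\bibitem[She15]{She15}
N.~Sheridan, \emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space}, Invent. Math. \textbf{199} (2015), 1--186.

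\bibitem[She16]{She16}
N.~Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{124} (2016), 165--317.

\bibitem[She20]{She20}
N.~Sheridan, \emph{Versality of the relative Fukaya category}, Geom. Topol. \textbf{24} (2020), 747--884.

\bibitem[Shk13]{Shk13}
D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013), 1--32.

\bibitem[Smi21]{Smi21}
J.~Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, J. Lond. Math. Soc. \textbf{104} (2021); arXiv:1910.01096.

\bibitem[SS21]{SS21}
N.~Sheridan and I.~Smith, \emph{Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. \textbf{224} (2021), 627--682; arXiv:1709.08937.

\end{thebibliography}

\end{document}
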